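# FAMILIES OF COMPATIBLE FLAT METRICS AND ALGEBRAIC CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible nondegenerate linear families of three or more compatible diagonal flat metrics with any number $N$ of components. These families are the multi-Hamiltonian structures of diagonal systems of hydrodynamic type. The eigenvalues of the metrics always lie on one algebraic curve of degree at most $N$, and every irreducible curve of such a degree occurs. If the recursion operators commute, the family is recovered from a vector bundle on the curve by a linear Riemann–Hilbert problem. Otherwise the family is three-dimensional and comes from a Möbius invariant solution of the Darboux–Egorov system. For smooth curves of degree $N\ge3$ the answer is explicit, and it extends Jacobi's elliptic coordinates to arbitrary genus.

## 1. Introduction. Basic definitions

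Let $u=(u^1,\dots,u^N)$ be local coordinates, $N\ge2$, and put $\partial_i=\partial/\partial u^i$. All sums are written explicitly. Functions are holomorphic in a polydisc, which we replace by a smaller one when convenient, so our statements hold near a generic point. Real analytic metrics of any signature are covered by complexification.

The rotation coefficients of a metric $\sum H_i^2(du^i)^2$ are defined by

$$\partial_iH_j=\beta_{ij}H_i,\qquad i\ne j,\tag{1.1}$$

and we put $\beta_{ii}=0$. To a collection $f=(f^1(u^1),\dots,f^N(u^N))$ of functions of one variable we assign the contravariant metric $g_f^{ij}=f^iH_i^{-2}\delta^{ij}$. When it is nondegenerate, it is flat if and only if, for distinct indices,

$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\tag{1.2}$$

$$f^i\partial_i\beta_{ij}+\tfrac12(f^i)'\beta_{ij}+f^j\partial_j\beta_{ji}+\tfrac12(f^j)'\beta_{ji}+\sum_{s\ne i,j}f^s\beta_{si}\beta_{sj}=0.\tag{1.3}$$

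Mokhov [1] proved that any two flat metrics $g_f$ and $g_h$ are compatible. He also proved that every pair of compatible flat metrics with distinct eigenvalues has this form.

**Definition 1.1.** A *flat family* of dimension $n+1$ is a solution $\beta$ of (1.2) together with an $(n+1)$-dimensional linear space $\mathcal G$ of solutions $f$ of (1.3).

Each solution of the linear system (1.1) with nonzero entries turns a flat family into a linear space of compatible flat metrics. We consider families up to changes $u^i\mapsto\tilde u^i(u^i)$ and rescalings $H_i\mapsto w^i(u^i)H_i$, $f^i\mapsto(w^i)^2f^i$, which preserve these metrics.

**Definition 1.2.** A flat family is *nondegenerate* if $f^i\not\equiv0$ for all $i$ and all nonzero $f\in\mathcal G$. Equivalently, no two independent metrics of the family have a constant eigenvalue. If $f_0,\dots,f_n$ is a basis of $\mathcal G$, the $N$ arcs

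$$u^i\mapsto\big(f_0^i(u^i):\dots:f_n^i(u^i)\big)\in\mathbb P^n$$

are called the *eigenvalue curves* of the family.

**Definition 1.3.** A flat family is *irreducible* if every nontrivial additional linear differential equation makes (1.1) a system of finite type. Precisely, let $\mathcal M$ be the space of linear differential expressions in $H_1,\dots,H_N$ with meromorphic coefficients, taken modulo (1.1). In every smaller polydisc, any nonzero element of $\mathcal M$ and its derivatives must span a subspace of finite codimension over the meromorphic functions.

Some assumptions of this kind are necessary. For $\beta=0$ the eigenvalue curves are arbitrary. For $N=2$ and $\beta_{12}=\beta_{21}=1$, the solutions $(1,0)$, $(0,1)$, $(u^1,-u^2)$ of (1.3) span a degenerate family whose eigenvalues lie on two different lines.

The case $n=1$ was integrated in [1]. There Mokhov also asked for a classification of the orthogonal coordinate systems for which the powers $f^i=u^i,\dots,(u^i)^n$ all give flat metrics. We describe all irreducible nondegenerate flat families with $n\ge2$, without prescribing the functions $f^i$. We do not treat reducible or degenerate families, or metrics that cannot be diagonalized simultaneously.

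## 2. Multi-Hamiltonian systems of hydrodynamic type

By the theorem of Dubrovin and Novikov [2], nondegenerate local Poisson brackets of hydrodynamic type correspond to flat metrics. Consider a system $u^i_t=v^i(u)u^i_x$ with distinct velocities. Tsarev [3] showed that its Hamiltonian structures are the flat diagonal metrics with $\partial_j\ln H_i=\partial_jv^i/(v^j-v^i)$. Thus the Hamiltonian structures of any such system form a flat family.

Pairs of structures are described by an integrable system, solved by dressing in [1] and supplied with a Lax pair by Ferapontov [4]. For three or more structures, the results known to us concern special cases.

Ferapontov [5] classified the tri-Hamiltonian systems with $N=2$; see also [6]. Ferapontov and Pavlov [7] showed that the metric of Jacobi's elliptic coordinates,

$$H_j^2=\prod_{s\ne j}(u^j-u^s),\tag{2.1}$$

admits the solutions $f=1,u,\dots,u^N$ (here the superscripts are powers). Bolsinov, Konyaev and Matveev [8] proved that (2.1) is characterized by this property together with the requirement that the next power give nonzero constant curvature. For homogeneous Egorov metrics, which underlie semisimple Frobenius manifolds, there is the following result.

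**Theorem 2.1 (Pavlov and Tsarev [9]; see also Romano [10]).** *Let a solution of (1.2) satisfy*

$$\beta_{ij}=\beta_{ji},\qquad\sum_s\partial_s\beta_{ij}=0,\qquad\sum_su^s\partial_s\beta_{ij}=-\beta_{ij},\tag{2.2}$$

*and put $V_{ij}=(u^i-u^j)\beta_{ij}$. Then $f^i=1$ and $f^i=u^i$ solve (1.3), and $f^i=(u^i)^2$ does so if and only if $V^2$ is diagonal.*

To state our results, consider the system adjoint to (1.1),

$$\partial_j\psi_i=\beta_{ij}\psi_j,\qquad i\ne j.\tag{2.3}$$

Its solutions describe conservation laws, while those of (1.1) describe commuting flows. Put

$$(P_f\psi)_i=f^i\partial_i\psi_i+\tfrac12(f^i)'\psi_i+\sum_{s\ne i}f^s\beta_{si}\psi_s.\tag{2.4}$$

On solutions of (2.3), the expression $\partial_j(P_f\psi)_i-\beta_{ji}(P_f\psi)_j$ equals $\psi_j$ times the left-hand side of (1.3). So (1.3) says that $P_f$ maps solutions of (2.3) to solutions of (1.1). Regarding $f$ as a diagonal matrix, we can write

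$$P_f=f\nabla+\tfrac12f'+[\beta^T,f],\qquad\nabla=\partial+\beta^T-\beta,\qquad\partial=\partial_1+\dots+\partial_N.\tag{2.5}$$

Fix a nonzero element $h$ of a nondegenerate family. The pseudodifferential operators $P_h^{-1}P_f$, $f\in\mathcal G$, are the *recursion operators*. Whether they commute does not depend on $h$.

**Theorem 2.2.** *Let $(\beta,\mathcal G)$ be an irreducible nondegenerate flat family of dimension $n+1\ge3$.*

1) *Its eigenvalue curves are arcs of one irreducible algebraic curve $C\subset\mathbb P^n$, and $\deg C\le N$.*

2) *If the recursion operators commute, the family is given by the linear construction of Theorem 5.1 on the normalization of $C$, with a vector bundle of rank $r\le N/\deg C$.*

3) *If they do not commute, then $n=2$ and $C$ is a conic. The family can be normalized so that $\mathcal G$ is spanned by $1,\ u^i,\ (u^i)^2$, equations (2.2) hold, and $V^2$ is a constant scalar matrix different from $\frac14$.*

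Conversely, both constructions always produce flat families, by Theorems 5.1 and 2.1.

The simplest case of the first construction is explicit. Let $\Gamma$ be a compact Riemann surface of genus $g$. Let $E(p,q)$ be its prime form, $\theta[\delta]$ its theta function with a half-integer characteristic, and $\int_q^p$ the Abel map [11]. Fix an effective divisor $\Delta=q_1+\dots+q_N$ and a generic point $p$. Regard $u^1,\dots,u^N$ as variable points of $\Gamma$, and put

$$H_j^2=\frac{\theta[\delta]^2\big(v+\int_{u^j}^p\big)}{\theta[\delta]^2(v)\,E(p,u^j)^2}\;\frac{\prod_{s\ne j}E(u^j,u^s)}{\prod_sE(u^j,q_s)}\;\prod_s\frac{E(p,q_s)}{E(p,u^s)},\qquad v=\frac12\sum_s\int_{u^s}^{q_s}.\tag{2.6}$$

**Theorem 2.3.**

1) *There are characteristics with $\theta[\delta](v)\not\equiv0$. For each of them, the metric $\sum_jH_j^2(du^j)^2/f(u^j)$ is flat for every meromorphic function $f\ne0$ on $\Gamma$ with poles bounded by $\Delta$. These metrics form an irreducible nondegenerate flat family. Hence every irreducible curve of degree at most $N$ that spans $\mathbb P^n$ occurs in Theorem 2.2.*

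2) *If the curve $C$ in Theorem 2.2 is smooth and $\deg C=N\ge3$, the family is one of the at most $4^g$ families (2.6), where $\Gamma=C$ and $\Delta$ is a hyperplane section.*

**Corollary 2.1.**

1) *An irreducible nondegenerate flat family has dimension at most $N+1$. For $N\ge3$, the only one of dimension $N+1$ is the family of elliptic coordinates (2.1).*

2) *Let $n\ge2$. Mokhov's problem for the powers $u^i,\dots,(u^i)^n$ has irreducible solutions if and only if $n\le N$. They are all given by Theorem 5.1 with $\Gamma=\mathbb P^1$ and $\mathcal G$ the space of polynomials of degree at most $n$, or, when $n=2$, by Theorem 2.1.*

Section 3 prepares the tools, and Section 4 treats noncommuting recursion operators. Section 5 contains the construction, and Sections 6 and 7 prove that it is complete.

Several ideas are borrowed. We pass from commuting operators to a curve in the manner of Burchnall and Chaundy [12] and Segal and Wilson [13]. Recursion operators related by an elliptic curve were found for some dispersive equations by Demskoi and Sokolov [14]. Deriving flatness from the residue theorem is Krichever's idea [15]. In his construction the coordinates $u^i$ enter through exponential singularities at fixed points, whereas here they are moving branch points.

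## 3. Intertwining operators

We use matrix pseudodifferential operators $\sum_{l\le m}X_l(u)\partial^l$, and $*$ denotes the formal adjoint. An operator is *rational* if its entries are fractions of differential operators. Let $e_j$ be the coordinate columns, and put $I_j=e_je_j^T$ and $B_j=I_j\partial+[\beta,I_j]$. Systems (2.3) and (1.1) take the form

$$\Psi:\ \ \partial_j\psi=B_j\psi,\qquad\qquad\mathrm H:\ \ \partial_jH=-B_j^*H.$$

An *intertwiner* from a system $\partial_j\varphi=A_j\varphi$ to a system $\partial_j\varphi=\tilde A_j\varphi$ is an operator $X$ with $X_{u^j}=\tilde A_jX-XA_j$ for all $j$. For example, $P_f$ is a skew-adjoint intertwiner from $\Psi$ to $\mathrm H$.

Call the system with $A_j=I_j\partial$ *trivial*. It is intertwined with $\Psi$ by the usual dressing operator $W=1+\sum_{m\ge1}w_m\partial^{-m}$. The entries $w_{m,i}$ of the $l$th column of $w_m$ are found from

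$$w_{m+1,i}=\beta_{il}w_{m,l}-\partial_lw_{m,i}\quad(i\ne l),\qquad\partial_jw_{m,i}=\beta_{ij}w_{m,j}\quad(j\ne i,l).$$

By (1.2) and induction, the second equation holds for $i\ne l$ and is solvable by a quadrature for $i=l$. The operator $\widetilde W=(W^*)^{-1}$ intertwines the trivial system with $\mathrm H$.

Comparing orders shows that an intertwiner of the trivial system with itself is diagonal, and that its $i$th entry depends only on $u^i$. Hence $W$ and $\widetilde W$ transform any intertwiner $X$ between the systems $\Psi$ and $\mathrm H$, or of one of them with itself, into $N$ scalar operators $X_{(i)}$ in one variable. We call them the *components* of $X$. Passing to components respects products and adjoints. It also preserves the leading coefficient, which is therefore diagonal.

For an invertible square matrix operator $X$, let $\deg X$ be the order of its Dieudonné determinant. This degree is additive, and $\deg W=0$. So $\deg X=\sum_i\operatorname{ord}X_{(i)}$ for an intertwiner with nonzero components. The next fact is standard.

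**Lemma 3.1.** *If $X$ is differential and invertible as a pseudodifferential operator, then $\deg X\ge0$. If $\deg X=0$, then $X^{-1}$ is differential.*

*Proof.* The Euclidean algorithm makes $X$ triangular by invertible differential row operations. The degree is then the sum of the orders of the diagonal entries. q.e.d.

We identify $\mathcal M$ with the space of rows $\ell$ of differential operators in $\partial$. The $j$th derivative of the expression $\ell H$ corresponds to the row $\ell_{u^j}-\ell B_j^*$.

**Lemma 3.2.** *A family is irreducible if and only if all entries of $\ell\widetilde W$ are nonzero for every nonzero $\ell\in\mathcal M$. In that case a rational intertwiner with one zero component is zero.*

*Proof.* On the rows $x=\ell\widetilde W$, the $j$th derivative acts as $d_jx=x_{u^j}+xI_j\partial$. So the rows $\ell$ with $x_i=0$ form a subspace closed under derivatives. It contains no nonzero row supported in the $i$th place, and therefore has infinite codimension. For an irreducible family it is zero.

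Conversely, let all entries of $x=\ell\widetilde W$ be nonzero. Take the span of $x$ and its derivatives over the skew field of scalar pseudodifferential operators. Choose in it a nonzero row $y$ of minimal support, with $y_i=1$. If $y_j\ne0$ for some $j\ne i$, then $d_jy$ is nonzero and has smaller support. So the span is a coordinate subspace. It contains $x$, so it is the whole space. Thus the derivatives of $\ell$ generate a module of rank $N$ over the differential operators in $\partial$, and such a module has finite codimension.

For the last assertion, we may compose with some $P_f^{-1}$ and assume that the intertwiner $X$ starts from $\mathrm H$. If $X_{(i)}=0$, then $X\widetilde We_i=0$. Clearing denominators in the rows of $X$ gives $X=0$. q.e.d.

Let $\mathcal A_m$ be the space of holomorphic differential intertwiners of order at most $m$ from $\Psi$ to itself.

**Lemma 3.3.** *For an irreducible family, $\mathcal A_m$ is finite-dimensional.*

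*Proof.* Let $m\ge1$. Write $A\in\mathcal A_m$ as $\sum_jA^{[j]}$, where $A^{[j]}=WI_jA_{(j)}W^{-1}$. Fix $l\ge1$ and a matrix entry, and let $G_j$ be this entry of the coefficient of $\partial^{-l}$ in $A^{[j]}$. Then $\sum_jG_j=0$. Each $G_j$ is a combination of finitely many functions independent of $A$, with coefficients depending only on $u^j$.

Therefore, on any line parallel to the $u^i$-axis, the restriction of $G_i=-\sum_{j\ne i}G_j$ ranges over a finite-dimensional space as $A$ varies. Also, $G_i$ lies in a fixed finite-dimensional space over the meromorphic functions of $u^i$, so it is determined by its restrictions to finitely many such lines. Hence $G_i$ itself ranges over a finite-dimensional space.

It follows that on a subspace of finite codimension in $\mathcal A_m$, each $A^{[i]}$ differs from its differential part $A^{[i]}_+$ by an operator of order less than $-m$. Then $A^{[i]}_+$ is an intertwiner, since the error in the intertwining relation is differential and has negative order. Its $i$th component has order at most $m$, and the others have order less than $-m$. By Lemma 3.1 one component vanishes, and so $A^{[i]}_+=0$ by Lemma 3.2. Summing over $i$ gives $A=0$ on this subspace. q.e.d.

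We shall also need formal solutions. Let $\mathcal F_i$ be the space of series $\sum_{l\ge l_0}c_l(u)(z-u^i)^{l+1/2}$, where $z$ is a parameter. Both $\partial$ and $\partial_i$ are bijective on $\mathcal F_i$, and pseudodifferential operators act on it. A solution of the trivial system with entries in $\mathcal F_i$ can have only its $i$th entry nonzero. Thus the solutions of $\Psi$ and $\mathrm H$ with entries in $\mathcal F_i$ are

$$\psi=We_i\eta,\qquad H=\widetilde We_i\eta,\tag{3.1}$$

where $\eta\in\mathcal F_i$ depends only on $u^i$ and $z$.

An intertwiner that annihilates all these solutions is zero. The maps (2.4) on them are covariant under changes of coordinates and rescalings. So commutativity of the recursion operators does not depend on the normalization of the family.

## 4. Noncommuting recursion operators and Egorov metrics

In this section we prove part 3) of Theorem 2.2, and with it part 1) in the noncommutative case. Choose $f_1,f_2,f_3\in\mathcal G$ such that

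$$S=P_2P_1^{-1}P_3-P_3P_1^{-1}P_2\ne0,\qquad P_a=P_{f_a}.$$

When working with one component, we omit its index and write $F=(f_1,f_2,f_3)$. By nondegeneracy we can rescale so that $\det(F,F',F'')=1$ in every component.

For a scalar operator $X=x_0\partial^m+c\,\partial^{m-1}+\dots$ of order at most $m$, put $x_1=c-\frac m2x_0'$ and call $(x_0,x_1)$ its *symbol*. The symbol of $X^*$ is $(-1)^m(x_0,-x_1)$. If $Y$ has order at most $l$, the symbol of $XY$ is

$$\Big(x_0y_0,\ \ x_0y_1+x_1y_0+\tfrac12(mx_0y_0'-lx_0'y_0)\Big).\tag{4.1}$$

The block matrix in the next lemma is the one used by Strassen [16] for triples of matrices.

**Lemma 4.1.** *The operator*

$$\mathbf P=\begin{pmatrix}0&-P_3&P_2\\P_3&0&-P_1\\-P_2&P_1&0\end{pmatrix}$$

*has a differential inverse $(T_{ab})$. All components of $T_{11}=S^{-1}$ have order $2$.*

*Proof.* We have $S=P_1[P_1^{-1}P_2,P_1^{-1}P_3]$. The commutator of two scalar operators of order zero has order at most $-2$. So the components of $S$ have order at most $-1$. Since $S^*=S$, they have order at most $-2$. By Lemma 3.2 they are nonzero.

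The Schur complement of the lower right $2\times2$ block of $\mathbf P$ is $S$. Hence $\mathbf P$ is invertible, and

$$\deg\mathbf P=2N+\sum_i\operatorname{ord}S_{(i)}\le0.$$

It remains to apply Lemma 3.1. q.e.d.

The operators $T_{ab}$ are intertwiners from $\mathrm H$ to $\Psi$, and

$$T_{ab}^*=T_{ba},\qquad T_{ab}P_c-T_{ac}P_b=\varepsilon_{abc}.\tag{4.2}$$

In particular $T_{ab}=T_{aa}P_bP_a^{-1}$. By (4.1), each component of $T_{ab}$ has order $2$ and symbol

$$\Big(\tau f_af_b,\ \tfrac32\tau(f_af_b'-f_a'f_b)\Big)$$

for a nonzero function $\tau$. Put $Q_1=T_{23}-T_{32}$, and define $Q_2,Q_3$ cyclically. These are skew-adjoint differential intertwiners of order one. Their leading coefficients form the vector

$$G=\gamma\,F\times F',\qquad\gamma=3\tau,$$

and (4.2) gives $\sum_aQ_aP_a=3$.

For an intertwiner $Y$ from $\Psi$ to itself, define another one by

$$\Theta(Y)=\sum_aQ_aY^*P_a.$$

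**Lemma 4.2.** *The function $\gamma$ is a constant, the same for all components. Suppose a component of $Y$ has order at most $m\in\mathbb Z$ and symbol $(y_0,y_1)$. Then the same component of $\Theta(Y)$ has order at most $m$ and symbol $(\mu_my_0,\ \mu_{m-1}y_1)$, where*

$$\mu_m=(-1)^m(3+\gamma t_m),\qquad t_m=m(m+1)/2.$$

*Proof.* We first work with one component. Let $X$ be a scalar operator of order at most $m$, and let a dot denote the formal derivative with respect to $\partial$. We have $G\cdot F=G\cdot F'=G\cdot F'''=0$ and $G\cdot F''=\gamma$. The Leibniz rule therefore gives

$$\sum_aG_aXf_a=\tfrac\gamma2\ddot X+O(\partial^{m-4}).$$

Put $L_f=\frac12(f\partial+\partial f)$. Modulo operators of order $m-2$,

$$\sum_aL_{G_a}XL_{f_a}=\tfrac18\Big[\gamma(\partial X\partial)^{\cdot\cdot}+\partial\gamma(X\partial)^{\cdot\cdot}+\gamma(\partial X)^{\cdot\cdot}\partial+\partial\gamma\ddot X\partial\Big].\tag{4.3}$$

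The coefficient of $\partial^m$ here is $\gamma(t_m+\frac14)x_0$.

By skew-adjointness, $P_a-L_{f_a}$ and $Q_a-L_{G_a}$ have negative order. So the difference between $\sum Q_aXP_a$ and (4.3) is a sum of terms $AXB$ with $\operatorname{ord}A+\operatorname{ord}B\le0$. By (4.1), its symbol has the form

$$\big(\kappa x_0,\ \ \kappa x_1+\kappa_1x_0'+(m\kappa_2+\kappa_3)x_0\big),\tag{4.4}$$

with functions $\kappa,\kappa_1,\kappa_2,\kappa_3$ independent of $X$ and $m$. Taking $X=1$ gives $\kappa=3-\gamma/4$. This proves the assertions about the order and the first entry of the symbol.

Thus $\Theta$ preserves every $\mathcal A_m$. For $m\ge2$, products of the operators $Q_aP_b$ and $T_{ab}P_c$ give elements of $\mathcal A_m$ all of whose components have order exactly $m$. So multiplication by $3+\gamma t_m$ preserves a nonzero finite-dimensional space of functions. Hence $\gamma$ is a constant $\gamma_i\ne0$ in the $i$th component, and the corresponding $\mu_m$ is an eigenvalue of $\Theta$ on $\mathcal A_m$.

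All components of an eigenvector are nonzero, by Lemma 3.2. Its eigenvalue is therefore one of the numbers $\mu_l$, $l\in\mathbb Z$, for every component. Since $t_l=t_{-1-l}$, the sets

$$\{\pm(3+\gamma_it_m):m\ge0\},\qquad i=1,\dots,N,$$

differ from one another by finitely many elements. Their counting functions and asymptotic directions give $\gamma_j=\pm\gamma_i$. The minus sign would require, for every large $m$, an $l$ with $t_l+t_m=0$ or $t_l-t_m=6/\gamma_i$. This is impossible, so all the $\gamma_i$ are equal.

For constant $\gamma$, the terms with $x_0'$ in the symbol of (4.3) cancel: the four terms in the bracket contribute $0$, $m\gamma x_0'$, $-m\gamma x_0'$ and $0$. So the second entry of this symbol is $\gamma(t_{m-1}+\frac14)x_1$. Taking $X=1$ now gives $\kappa_3=0$.

To find $\kappa_1$ and $\kappa_2$, take $X=P_1T_{11}$, whose symbol is $(\tau f_1^3,0)$. By (4.2), $T_{11}P_a=T_{1a}P_1$ and $P_aT_{11}=P_1T_{a1}$. Hence

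$$\sum_aQ_aXP_a=\big(3T_{11}+Q_2P_1Q_3-Q_3P_1Q_2\big)P_1.$$

The operator in parentheses is self-adjoint. By what we have proved, it has order at most $2$ and its coefficient of $\partial^2$ is a constant multiple of $f_1^2$. So the second entry of the symbol of the right-hand side is zero. By (4.4), $\kappa_1f_1'+\kappa_2f_1=0$. The same holds for $f_2$, and therefore $\kappa_1=\kappa_2=0$. q.e.d.

**Lemma 4.3.** *All $N$ arcs $(f_1^i:f_2^i:f_3^i)$ lie on one conic.*

*Proof.* Fix a multiple $m$ of $3$ so large that $\mu_l\ne\mu_m$ for all integers $l\ne m$. This is possible because $m$ and $-1-m$ have opposite parity. Fix a component, and let $\mathcal S$ be the space of its coefficients of $\partial^m$ for operators in $\mathcal A_m$. This space is nonzero and finite-dimensional. Lemma 4.2 has two consequences.

(i) If an element of $\mathcal A_{m+1}$ has symbol $(y_0,y_1)$, then $y_1\in\mathcal S$. This follows by applying $\Theta-\mu_{m+1}$.

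(ii) For each $y\in\mathcal S$, some $Y\in\mathcal A_m$ has symbol $(y,0)$. This follows by applying $\Theta-\mu_{m-1}$.

Let $\mathcal L_fy=fy'-mf'y$ be the Lie derivative. Take $Y$ as in (ii), and put $\bar Y=(-1)^mY^*$. The intertwiners

$$X=P_aY-\bar YP_a,\qquad\tilde X=Q_b\bar Y-YQ_b$$

have order at most $m$ and are multiplied by $(-1)^m$ on taking adjoints. So their symbols are $(\mathcal L_{f_a}y,0)$ and $(\mathcal L_{G_b}y,0)$. Applying (i) to $Q_bX$ and $\tilde XP_a$, we find that $\mathcal L_{G_b}\mathcal L_{f_a}y$ and $\mathcal L_{f_a}\mathcal L_{G_b}y$ belong to $\mathcal S$. Thus all nine vector fields $[f_a\partial,G_b\partial]$ preserve $\mathcal S$.

The vector fields preserving $\mathcal S$ form a Lie algebra. It is finite-dimensional, because for $y\ne0$ the kernel of $f\mapsto\mathcal L_fy$ has dimension at most one. By Lie's theorem on vector fields in one variable, its dimension is at most $3$. Put

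$$\hat F=F\times F',\qquad Z=F\otimes\hat F'-F'\otimes\hat F.$$

The entries of $Z$ span at most three dimensions, so $Z,Z',Z'',Z'''$ are linearly dependent at every point.

Since the Wronskian of $F$ is $1$, there are functions $q$ and $\vartheta$ with

$$F'''+2qF'+(q'+\vartheta)F=0,\qquad\hat F'''+2q\hat F'+(q'-\vartheta)\hat F=0.$$

In the basis $e_{kl}=F^{(k)}\otimes\hat F^{(l)}$, $0\le k,l\le2$, we find

$$Z=e_{01}-e_{10},\qquad Z'=e_{02}-e_{20},\qquad Z''=e_{12}-e_{21}-2qZ+2\vartheta e_{00},$$

$$Z'''+2qZ'+q'Z=3\vartheta(e_{01}+e_{10})+2\vartheta'e_{00}.$$

Linear dependence forces $\vartheta=0$. Then the $f_a$ are quadratic forms in two solutions of $y''+\frac q2y=0$, so each arc lies on a conic.

Suppose the $i$th and $j$th conics differ. Every form of degree $m$ in $F$ is the leading coefficient of a polynomial in the operators $T_{ab}P_c$. So there is $Y\in\mathcal A_m$ with $\operatorname{ord}Y_{(j)}=m$ and $\operatorname{ord}Y_{(i)}<m$. The map $\Theta-\mu_m$ sends $\mathcal A_m$ into $\mathcal A_{m-1}$ and is invertible on $\mathcal A_{m-1}$. After changing $Y$ by an element of $\mathcal A_{m-1}$, we may assume that $\Theta(Y)=\mu_mY$. By Lemma 3.2, $Y_{(i)}$ is nonzero, of some order $l<m$. Then $\mu_l=\mu_m$, a contradiction. q.e.d.

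We can now change the basis, the coordinates and the scaling so that $F=\big(1,u^i,\frac12(u^i)^2\big)$ in the $i$th component. Lemmas 4.1 and 4.2 apply in this normalization. Put

$$U=\operatorname{diag}(u^1,\dots,u^N),\qquad V=[U,\beta],\qquad M=V+\tfrac12.$$

By (2.5),

$$P_1=\nabla,\qquad P_2=U\nabla+M^T=\nabla U-M,\qquad2P_3=U^2\nabla+UM^T+M^TU.$$

Consequently

$$X:=2P_3-P_2\nabla^{-1}P_2=M^T\nabla^{-1}M.\tag{4.5}$$

This is an intertwiner, so $M^TM$ is diagonal. Moreover $2S=\nabla[\nabla^{-1}P_2,\nabla^{-1}X]$, and passing to components shows that $S=M^TM\,\partial^{-2}+\dots$. Thus $M^TM$ is the constant scalar $1/\tau$, and so is $MM^T$.

The leading coefficients of the $Q_a$ also span $1,u^i,(u^i)^2$. A skew-adjoint differential intertwiner of order one is determined by its leading coefficient. Indeed, the first-order terms of the intertwining relation fix the off-diagonal part of its free term, and skew-adjointness fixes the diagonal part. So the $Q_a$ have the form (2.5) with $\beta$ replaced by $\beta^T$.

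This replacement turns $M$ into $1-M^T$. Formula (4.5) then shows that $(1-M)(1-M^T)$ is diagonal. Hence $M+M^T$ is diagonal, which means that $\beta$ is symmetric. Also $V^2=\frac14-\frac1\tau$. Equations (1.3) for $f^i=1$ and $f^i=u^i$ now give (2.2).

Finally, for symmetric $\beta$ the systems $\Psi$ and $\mathrm H$ coincide. So $P_f$ belongs to the finite-dimensional Lie algebra $\mathcal A_1$ for every $f\in\mathcal G$. By Lie's theorem, the vector fields $f^1\partial_1$ span at most three dimensions. By nondegeneracy, $\dim\mathcal G=3$. Part 3) of Theorem 2.2 is proved.

## 5. Flat families constructed from algebraic curves

The *spectral data* begin with the following objects.

(a) A compact Riemann surface $\Gamma$, distinct points $p_1,\dots,p_N$, and a local coordinate $z$ near each of them, with $z(p_i)=a^i$. A finite-dimensional space $\mathcal G\ni1$ of meromorphic functions regular at these points.

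(b) A holomorphic vector bundle $\mathcal E$ with a symmetric bilinear form $\Omega$ taking values in meromorphic differentials. For every $f\in\mathcal G$, the form $f\Omega$ is holomorphic outside the points $p_i$.

(c) Near each $p_i$, an orthogonal splitting $\mathcal E=\mathcal O\alpha_i\oplus\mathcal E_i$, such that $\Omega(\alpha_i,\alpha_i)=dz/(z-a^i)$ and $\Omega$ is holomorphic on $\mathcal E_i$.

Let $\mathcal K$ be the space of collections $\varphi=(\varphi_1,\dots,\varphi_N)$ of meromorphic germs at $z=a^1,\dots,a^N$, and let $\mathcal K_+$ consist of the holomorphic ones. Put

$$(\varphi,\tilde\varphi)=\sum_i\operatorname*{res}_{z=a^i}\frac{\varphi_i\tilde\varphi_i\,dz}{z-a^i}.\tag{5.1}$$

Consider the meromorphic sections of $\mathcal E$ that are holomorphic outside the $p_i$ and have holomorphic $\mathcal E_i$-parts. Their coefficients of $\alpha_1,\dots,\alpha_N$ form a subspace $\mathcal V_{\mathcal E}\subset\mathcal K$. The last item of the data is a finite-dimensional modification of this subspace.

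(d) Finite-dimensional subspaces $\mathcal Z,\mathcal Z^+\subset\mathcal K$ with $\mathcal G\mathcal Z\subset\mathcal Z^+$ and $(\mathcal Z,\mathcal Z^+)=0$.

We call the data *admissible* if

$$\mathcal K=\mathcal V\oplus\mathcal K_+,\qquad\text{where}\quad\mathcal V=(\mathcal V_{\mathcal E}+\mathcal Z)\cap(\mathcal Z^+)^\perp.\tag{5.2}$$

For example, this holds if $\mathcal Z=\mathcal Z^+=0$ and $H^0(\mathcal E)=H^1(\mathcal E)=0$.

Choose small discs $D_i$ centred at the $p_i$. Let $\mathbb H=\bigoplus L^2(\partial D_i)$, and let $\mathbb H_+$ be its Hardy subspace. Extend (5.1) to $\mathbb H$ by contour integrals. Let $\mathbb V_{\mathcal E}$ consist of the $\varphi\in\mathbb H$ for which

$$s=\varphi_i\alpha_i+s_i\quad\text{on }\partial D_i,\qquad i=1,\dots,N.$$

Here $s$ is a holomorphic section of $\mathcal E$ outside the discs and $s_i$ is a holomorphic section of $\mathcal E_i$ in $D_i$, all of Hardy class. Put $\mathbb V=(\mathbb V_{\mathcal E}+\mathcal Z)\cap(\mathcal Z^+)^\perp$.

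**Theorem 5.1.** *Let the data be admissible and let $u$ be close to $a$. For each $j$ there is a unique $\chi_j\in\mathbb V$ such that, on every circle $\partial D_i$,*

$$\chi_j=\sqrt{\frac{z-a^i}{z-u^i}}\,\Big(\frac{\delta_{ij}}{z-u^i}+b_{ij}(u)+c_{ij}(u)(z-u^i)+\dots\Big),\tag{5.3}$$

*where the terms after the first one represent an element of $\mathbb H_+$. The functions $\beta_{ij}=\frac12b_{ij}$, $i\ne j$, and the space $\mathcal G$, with $f^i=f|_{D_i}$, form a flat family.*

*Proof.* Consider the map that sends a pair of Hardy sections of $\mathcal E$, one outside and one inside the discs, to their difference on the circles. It is Fredholm, with kernel $H^0(\mathcal E)$ and cokernel $H^1(\mathcal E)$. Hence $\mathbb V_{\mathcal E}$ and $\mathbb V$ are closed, and $\mathbb V+\mathbb H_+$ is closed and has finite codimension. By (5.2) this sum is dense, so it equals $\mathbb H$.

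For an element of $\mathbb V\cap\mathbb H_+$, the corresponding section $s$ continues meromorphically into the discs. So the element lies in $\mathcal V\cap\mathcal K_+=0$. Thus $\mathbb H=\mathbb V\oplus\mathbb H_+$.

The square root $\sigma$ in (5.3) is close to $1$. Therefore $\mathbb H=\mathbb V\oplus\sigma\mathbb H_+$, and $\chi_j$ exists, is unique and is holomorphic in $u$.

For $i\ne j$, the element $\partial_i\chi_j-\beta_{ij}\chi_i$ lies in $\mathbb V\cap\sigma\mathbb H_+$. So it is zero, and $\chi$ solves (1.1). The constant terms of this identity at $u^k$, $k\ne i,j$, give (1.2). The constant term at $u^i$ gives

$$c_{ij}+b_{ii}b_{ij}=4\partial_i\beta_{ij}.\tag{5.4}$$

Let $f\in\mathcal G$. Cauchy's theorem for $f\Omega(s,\tilde s)$ outside the discs and for $f\Omega(s_i,\tilde s_i)$ inside them gives $(f\mathbb V_{\mathcal E},\mathbb V_{\mathcal E})=0$. Now let $\varphi=\varphi_0+\zeta$ and $\tilde\varphi=\tilde\varphi_0+\tilde\zeta$ belong to $\mathbb V$, with $\varphi_0,\tilde\varphi_0\in\mathbb V_{\mathcal E}$ and $\zeta,\tilde\zeta\in\mathcal Z$. By (d),

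$$(f\varphi,\tilde\varphi)=(f\varphi_0,\tilde\varphi_0)+(f\zeta,\tilde\varphi)+(\varphi,f\tilde\zeta)-(\zeta,f\tilde\zeta)=0.$$

In particular $(f\chi_i,\chi_j)=0$. We compute this pairing by residues. By (5.4), the disc $D_i$ contributes $4f^i\partial_i\beta_{ij}+2(f^i)'\beta_{ij}$, and symmetrically for $D_j$. Any other disc $D_s$ contributes $4f^s\beta_{si}\beta_{sj}$. This is (1.3). q.e.d.

*Proof of part 1) of Theorem 2.3.* Choose distinct points $p_i$ outside $\Delta$. The $4^g$ functions $\theta[\delta]$ have no common zero, so at least one of them is nonzero at the value of $v$ corresponding to $u^i=p_i$. Fix such a characteristic, and normalize the prime form by $E(p,q)\sim z(p)-z(q)$.

Consider the square root $H_j$ of (2.6) as a half-differential in $p$. Along the $k$th $b$-cycle, the theta function divided by $E(p,u^j)$ acquires the factor $\pm e^{-2\pi\mathrm iv_k}$. The square root of the last product acquires the factor $\pm e^{2\pi\mathrm iv_k}$. So the monodromy of $H_j$ consists of signs, which do not depend on $u$ or $j$.

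Let $\mathcal E$ be the sheaf of half-differentials with these signs whose squares are sections of $K_\Gamma(\sum p_i-\Delta)$. Then

$$\mathcal E^2\cong K_\Gamma\Big(\sum_ip_i-\Delta\Big),\qquad\deg\mathcal E=g-1.\tag{5.5}$$

The $4^g$ characteristics give all line bundles satisfying (5.5). By Riemann's theorem, $H^0(\mathcal E)=H^1(\mathcal E)=0$ exactly when $\theta[\delta](v)\ne0$ at $u^i=p_i$.

Take for $\Omega$ the product of half-differentials, and put $\alpha_i=\sqrt{dz/(z-a^i)}$ and $\mathcal Z=\mathcal Z^+=0$. These data are admissible for the space of all functions with poles bounded by $\Delta$. The quotients $H_j/\alpha_i$ have the form (5.3). So $H_j$ solves (1.1), and Theorem 5.1 gives flatness. Nondegeneracy is clear.

To prove irreducibility, suppose that $\ell\widetilde We_i=0$ for some $\ell\in\mathcal M$. By (3.1), $\ell H=0$ for $p$ near $u^i$, and hence for all $p$. Write the expression $\ell H$ as $\sum_{s,l}c_{s,l}(u)\partial_s^lH_s$. At $p=u^j$, the function $\partial_j^lH_j$ has order exactly $-l-\frac32$, while the terms with $s\ne j$ have order at least $-\frac12$. So all $c_{j,l}$ vanish, and Lemma 3.2 applies.

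Finally, given a curve $C\subset\mathbb P^n$ of degree at most $N$, let $\Gamma$ be its normalization and let $\Delta$ contain the section at infinity. Take for $\mathcal G$ the span of $1$ and the affine coordinates. q.e.d.

**Remark 5.1.** If $N=r\deg C$, divide the points $p_i$ into $r$ equal groups and take the direct sum of the corresponding line bundles (5.5). One can add to each $\alpha_i$ any germ of a section of the other summands and renormalize it. The data remain admissible, and they contain $N(r-1)$ arbitrary functions of one variable.

## 6. Commuting recursion operators and the spectral curve

We now prove parts 1) and 2) of Theorem 2.2 for commuting recursion operators. Choose two independent elements of $\mathcal G$, and normalize the family so that they are $f^i=1$ and $f^i=u^i$. Their operators are $\nabla$ and $P_u=U\nabla+M^T$, with $U$ and $M$ as in Section 4. Fix a point $a$ with distinct coordinates.

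Consider the linear system

$$\partial_j\psi_i=\beta_{ij}\psi_j\quad(i\ne j),\qquad(P_u-z\nabla)\psi=0;\tag{6.1}$$

compare [4]. It describes the parallel covectors of the flat metric $g_{u-z}$. So it has $N$ independent solutions and preserves the form $\sum_s(z-u^s)\psi_s\tilde\psi_s$.

Along $u^i=z$, the system has a logarithmic pole whose residue has rank one and trace $-\frac12$. Hence near $(u,z)=(a,a^i)$ it has $N-1$ holomorphic solutions and one solution

$$\phi^{(i)}=(z-u^i)^{-1/2}\big(e_i+O(z-u^i)\big).$$

Together with $\sqrt{z-u^i}\,\phi^{(i)}$, the holomorphic solutions form a holomorphic frame. The solution $\phi^{(i)}$ has square length $1$. It is orthogonal to the holomorphic solutions, because it changes sign around $u^i=z$. Put $\chi^{(i)}=2\nabla\phi^{(i)}$, which is a solution of (1.1).

**Lemma 6.1.** *For $f\in\mathcal G$ we have $2P_f\phi^{(i)}=f^i(z)\chi^{(i)}$. A polynomial in the elements of $\mathcal G$ that vanishes on one eigenvalue curve vanishes on all of them.*

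*Proof.* Let $r_f$ be the $i$th component of $\nabla^{-1}P_f$. By (3.1), $\phi^{(i)}=We_i\eta$ with $r_u\eta=z\eta$. The series $\tilde\eta=(r_f-f^i(z))\eta$ contains only exponents greater than $-\frac12$. By commutativity it is annihilated by

$$(P_u-z\nabla)_{(i)}=(u^i-z)\partial+\tfrac12+O(\partial^{-1}).$$

Any nonzero series annihilated by this operator starts with the exponent $-\frac12$. So $\tilde\eta=0$, which proves the first assertion.

Now substitute the recursion operators into a polynomial that vanishes on the $i$th curve. The $i$th component of the result has negative order and commutes with $r_u=u^i+\dots$. A nonzero operator of nonzero order cannot commute with $r_u$, so this component is zero. By Lemma 3.2 all components are zero, and so are their coefficients of $\partial^0$. q.e.d.

Take any derivative with respect to $u$ of any entry of $\phi^{(i)}$, set $u=a$ and multiply by $\sqrt{z-a^i}$. As $i$ runs from $1$ to $N$, this gives an element of $\mathcal K$. Let $\mathcal V^+$ be the span of these elements, and define $\mathcal V$ in the same way from $\chi^{(i)}$.

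The two spaces are spanned by the derivatives $\partial_s^l\phi_s$ and $\partial_s^l\chi_s$, $l\ge0$, respectively. The first gives an element of order exactly $-l$ at $a^s$ that vanishes at the other points. The second gives an element with a pole of order $l+1$ at $a^s$ and no other poles. Together with Lemma 6.1, this shows that

$$\mathcal K=\mathcal V\oplus\mathcal K_+,\qquad(\mathcal V^+)^\perp\cap\mathcal K_+=0,\qquad\mathcal G\mathcal V\subset\mathcal V^+.\tag{6.2}$$

We next describe $\mathcal V$ in terms of rational functions. For rows $\rho,\tilde\rho\in\mathbb C(z)^N$ put

$$\pi_i(\rho)=\sqrt{z-a^i}\;\rho\,\phi^{(i)}(a,z),\qquad\omega(\rho,\tilde\rho)=\sum_s\frac{\rho_s\tilde\rho_s}{z-a^s}.$$

Then $\pi=(\pi_1,\dots,\pi_N)$ maps $\mathbb C(z)^N$ to $\mathcal K$. Let $\alpha_i$ be the germ at $a^i$ of the holomorphic row with entries $(z-a^i)^{-1/2}(z-a^s)\phi_s^{(i)}(a,z)$. We have

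$$\pi_i(\alpha_i)=1,\qquad\omega(\alpha_i,\rho)=\frac{\pi_i(\rho)}{z-a^i}.\tag{6.3}$$

Let $\mathcal T^+$ be the space of rational rows $\rho$ that are regular on $\mathbb P^1\setminus\{a^1,\dots,a^N\}$ and for which $\rho-\pi_i(\rho)\alpha_i$ is holomorphic at $a^i$, for all $i$. Let $\mathcal T\subset\mathcal T^+$ consist of the rows vanishing at infinity. The $i$th entry of a holomorphic row in $\ker\pi_i$ vanishes at $a^i$. So, for $\rho,\tilde\rho\in\mathcal T^+$,

$$\omega(\rho,\tilde\rho)-\frac{\pi_i(\rho)\pi_i(\tilde\rho)}{z-a^i}\quad\text{is holomorphic at }a^i.\tag{6.4}$$

**Lemma 6.2.** *We have $\mathcal V^+\subset\pi\mathcal T^+$ and $\mathcal V=\pi\mathcal T=(\mathcal V^+)^\perp$.*

*Proof.* By (6.1), any given derivative of $\psi_s$ at $a$ equals $\rho(z)\psi(a)$ for all solutions $\psi$. Here $\rho$ is rational and regular outside the points $a^i$. The row $\rho-\pi_i(\rho)\alpha_i$ annihilates $\phi^{(i)}$ and takes holomorphic values on the holomorphic solutions. So it is holomorphic at $a^i$, and $\rho\in\mathcal T^+$.

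Since $\nabla\psi=(z-U)^{-1}M^T\psi$, the derivatives of $\nabla\psi$ give rows in $\mathcal T$. By (6.4) and the residue theorem, $(\pi\mathcal T,\pi\mathcal T^+)=0$. Thus $\mathcal V\subset\pi\mathcal T\subset(\mathcal V^+)^\perp$, and (6.2) forces equality. q.e.d.

Let $\mathcal R\subset\mathbb C(z)^N$ be the $\omega$-orthogonal complement of $\ker\pi$, and put $\mathcal Q=\pi\mathcal R\subset\mathcal K$. This is a vector space of dimension at most $N$ over $\mathbb C(z)$, and $\omega$ induces a nondegenerate form on it. By (6.3), $\alpha_i$ is a combination of elements of $\mathcal R$ with coefficients meromorphic at $a^i$. We use the same letter for the corresponding germ with values in $\mathcal Q$.

**Lemma 6.3.** *The space $\mathcal Q$ is nonzero. Multiplication by any $f\in\mathcal G$ preserves $\mathcal Q$ and is self-adjoint with respect to $\omega$.*

*Proof.* For fixed $\rho_0\in\ker\pi$, the rational functions $\omega(\rho,\rho_0)$, $\rho\in\mathcal T^+$, have poles bounded by a fixed divisor. So $\mathcal T^+\cap\mathcal R$ has finite codimension in $\mathcal T^+$. Consequently

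$$\mathcal U=\pi(\mathcal T\cap\mathcal R)\qquad\text{and}\qquad\mathcal U^+=\pi(\mathcal T^+\cap\mathcal R)$$

have finite codimension in $\mathcal V$ and $\pi\mathcal T^+$, respectively. In particular $\mathcal Q\ne0$. By (6.2), the space $\mathcal U_f=\{\varphi\in\mathcal U:f\varphi\in\mathcal U^+\}$ has finite codimension in $\mathcal V$.

This space spans $\mathcal Q$ over $\mathbb C(z)$. Indeed, let $\zeta\in\mathcal Q$ be $\omega$-orthogonal to it. By (6.3), the products $\varphi_i\zeta_i$, $\varphi\in\mathcal U_f$, have poles of bounded order. The poles of the $\varphi_i$ are unbounded, so $\zeta_i=0$ for all $i$. It follows that $f\mathcal Q\subset\mathcal Q$.

For $\varphi,\tilde\varphi\in\mathcal U_f$, the rational function $\omega(f\varphi,\tilde\varphi)-\omega(\varphi,f\tilde\varphi)$ has no poles, by (6.4). It vanishes at infinity, so it is zero. q.e.d.

Let $\mathbb K\subset\mathcal K$ be the algebra generated by $\mathcal G$ over $\mathbb C(z)$. By Lemma 6.1, its projection to each of the $N$ factors of $\mathcal K$ is injective. By Lemma 6.3, it is therefore a finite field extension of $\mathbb C(z)$. So the eigenvalue curves lie on one irreducible algebraic curve $C$ with function field $\mathbb K$. If $r=\dim_{\mathbb K}\mathcal Q$, then

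$$r\,[\mathbb K:\mathbb C(z)]=\dim_{\mathbb C(z)}\mathcal Q\le N.\tag{6.5}$$

The initial pair of elements of $\mathcal G$ was arbitrary. If the corresponding hyperplanes have no common point on $C$, then $[\mathbb K:\mathbb C(z)]=\deg C$. This proves part 1) of Theorem 2.2 and the bound on $r$.

It remains to produce the spectral data. Let $\Gamma$ be the normalization of $C$. The $N$ projections of $\mathbb K$ define points $p_i\in\Gamma$ at which $z$ is a local coordinate. By Lemma 6.3, there is a symmetric $\mathbb K$-bilinear form $\Omega$ on $\mathcal Q$, with values in differentials on $\Gamma$, whose trace is $\omega\,dz$.

Near $z=a^i$, the space $\mathcal Q$ splits orthogonally according to the points of $\Gamma$ over $a^i$. By (6.3) and self-adjointness, $f\alpha_i=f^i(z)\alpha_i$ for all $f\in\mathcal G$. So $\alpha_i$ lies in the summand of $p_i$, and

$$\Omega(\alpha_i,\alpha_i)=\frac{dz}{z-a^i},\qquad\Omega(\alpha_i,\varphi)=\frac{\varphi_i\,dz}{z-a^i}\quad\text{for }\varphi\in\mathcal Q.$$

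Choose a bundle $\mathcal E$ on $\Gamma$ whose space of meromorphic sections is $\mathcal Q$. At $p_i$, let it be generated by $\alpha_i$ and by germs orthogonal to $\alpha_i$. After multiplying the latter germs, and the generators at finitely many other points, by high powers of local parameters, we obtain (b) and (c).

Both $\mathcal U$ and $\mathcal V_{\mathcal E}$ lie in one space $\mathcal Y\subset\mathcal Q$ of sections whose poles are bounded by a fixed divisor, apart from arbitrary poles along the $\alpha_i$. The intersection $\mathcal Y\cap\mathcal K_+$ is finite-dimensional. The images of $\mathcal U$ and $\mathcal V_{\mathcal E}$ in $\mathcal K/\mathcal K_+$ have finite codimension, by (6.2) and the finiteness of $\dim H^1(\mathcal E)$. So both spaces have finite codimension in $\mathcal Y$. Hence $\mathcal V\cap\mathcal V_{\mathcal E}$ has finite codimension in $\mathcal V$ and in $\mathcal V_{\mathcal E}$.

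Let $\mathcal Z$ be a complement of this intersection in $\mathcal V$. Since $\mathcal V=(\mathcal V^+)^\perp$, there is a finite-dimensional space $\mathcal Z^+\subset\mathcal V^+$ that contains $\mathcal G\mathcal Z$ and satisfies

$$\mathcal V_{\mathcal E}\cap(\mathcal Z^+)^\perp=\mathcal V_{\mathcal E}\cap\mathcal V.$$

Then (d) holds, and the space defined in (5.2) is our $\mathcal V$. By (6.2), the data are admissible.

Finally, consider the collections $\big(\sqrt{z-a^i}\,\chi^{(i)}_j(u,z)\big)_{i=1}^N$ on small circles. They depend holomorphically on $u$ near $a$, and their Taylor coefficients lie in $\mathcal V$. So they lie in the closed space $\mathbb V$. They have the form (5.3) with $b_{ij}=2\beta_{ij}$ for $i\ne j$. Thus Theorem 5.1 returns the given family, and Theorem 2.2 is proved.

## 7. Smooth curves of maximal degree

*Proof of part 2) of Theorem 2.3.* The curve is not a conic, so the recursion operators commute. Choose the initial pair in Section 6 without common zeros on $C$, and let $\Delta$ be the divisor of poles of $z$. By (6.5), $r=1$ and $\pi$ is injective. We identify $\mathcal Q$ with $\mathbb C(z)^N$, so that $\mathcal V=\mathcal T$ and $\mathcal G\mathcal T\subset\mathcal T^+$.

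The space $\mathcal T$ spans $\mathcal Q$. So evaluation at a generic point $z_0$ maps $\mathcal T$ onto $\mathbb C^N$. The kernel of this evaluation on $\mathcal T^+$ is $(z-z_0)\mathcal T$. Hence

$$\mathcal T^+=\mathcal T+z\mathcal T.$$

For $b\in\mathbb P^1$, let $\Lambda_b\subset\mathcal Q$ be defined by the condition imposed at $b$ in the definition of $\mathcal T^+$. As a module over the local ring of $b$, it is generated by $\mathcal T^+$. Indeed, $\mathcal T^+$ contains the constant rows and the polar parts of all germs $(z-a^i)^{-l}\alpha_i$. So $\Lambda_b$ is generated by $\mathcal T$ for finite $b$, and by $z\mathcal T$ for $b=\infty$.

Therefore $\Lambda_b$ is preserved by the functions $f\in\mathcal G$ in the first case, and by the functions $f/z$ in the second. Since $C$ is smooth, $\Lambda_b$ is a module over the ring of all functions regular at the points of $C$ over $b$. Such a module is given by lower bounds for the orders at these points. The poles are unbounded only at the points $p_i$.

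Thus $\mathcal T$ and $\mathcal T^+$ are the spaces of regular sections of a line bundle $\mathcal E$ and of $\mathcal E(\Delta)$ on the affine curve $C\setminus\{p_1,\dots,p_N\}$. Extend $\mathcal E$ over $p_i$ by the generator $\alpha_i$. Then $\mathcal V=\mathcal V_{\mathcal E}$, and (6.2) gives $H^0(\mathcal E)=H^1(\mathcal E)=0$. In particular $\deg\mathcal E=g-1$.

Since $(\mathcal T,\mathcal T^+)=0$, the residues of $\Omega(s,\tilde s)$ on the affine curve add up to zero for all $s\in\mathcal T$ and $\tilde s\in\mathcal T^+$. Jets of these sections can be prescribed at any finite set of points. So $\Omega$ has no poles on $\mathcal E\times\mathcal E(\Delta)$ there. Hence it defines a nonzero map $\mathcal E^2\to K_C(\sum p_i-\Delta)$ between line bundles of equal degree, which is an isomorphism. We have arrived at the data (5.5), and so at formula (2.6). q.e.d.

*Proof of Corollary 2.1.* An irreducible curve spanning $\mathbb P^n$ has degree at least $n$, with equality only for the rational normal curve. So Theorem 2.2 gives $n\le N$. For $n=N\ge3$, part 2) of Theorem 2.3 applies with $g=0$ and $\Delta=N\cdot\infty$. Here $E(p,q)=p-q$, and (2.6) tends to (2.1) as $p\to\infty$, after multiplication by a factor depending only on $p$.

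For $n\le N$, the family (2.1) gives an irreducible solution of Mokhov's problem. The description of all irreducible solutions follows from Section 4 and from Section 6 applied to the pair $1,u^i$, for which $\mathbb K=\mathbb C(z)$. q.e.d.
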